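\documentclass[12pt]{article}
\usepackage[a4paper,scale=.75,centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]

\title{Duality and Failure of Transitivity\\ in Confetti and Voronoi Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kira, Neves and Schonmann (1998) conjectured that Voronoi percolation with two growth speeds is critical exactly when the two colours cover equal areas. Using the near-critical theory of the Boolean model, we disprove this. Whenever the ratio of the speeds is large, the faster colour percolates while covering less than half of the plane, and we find the deficit up to a constant factor. The `transitivity condition' of Ghosh and Roy (2022) is therefore false for the Voronoi model. For the confetti model, it fails for cross-shaped leaves of fixed sizes, and for squares once one colour may use two sizes. We also prove, for both models, that the critical parameters of the two colours add up to $1$ whenever the sizes or speeds have finite second moments, which is the condition for the models to be defined.
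\end{abstract}

\section{Introduction}

This paper concerns two random colourings of the plane in which a point takes the colour that reaches it first. Confetti percolation was proposed by Benjamini and Schramm (1998), and is built on the dead leaves model of stochastic geometry. Voronoi percolation with two growth speeds was studied by Kira, Neves and Schonmann (1998) as a model of competition for space. For $\lambda\in[0,1]$ and positive random variables $\rho,\beta,\varsigma,\tau$, the models are as follows.
\begin{itemize}
\item[(i)] \emph{Confetti.} Each point $u=(x,s)$ of a Poisson process of intensity $1$ on $\R^2\times(0,\infty)$ is red with probability $\lambda$ and blue otherwise. It carries a leaf, which is an axis-parallel square centred at $x$, whose side has the law of $\rho$ if $u$ is red and of $\beta$ if $u$ is blue. Put $t_u(z)=s$ if $z$ is in the leaf and $t_u(z)=\infty$ otherwise.
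\item[(ii)] \emph{Voronoi.} Each point $u=x$ of a Poisson process of intensity $1$ on $\R^2$ is coloured in the same way. It carries a speed $v$, which has the law of $\varsigma$ if $u$ is red and of $\tau$ if $u$ is blue. Put $t_u(z)=|z-x|/v$.
\end{itemize}
Different points are marked independently. We call $u$, with its marks, a \emph{germ} located at $x$. Let $T_R(z)$ and $T_B(z)$ be the infima of $t_u(z)$ over the red and the blue germs. The red region is $\{T_R\le T_B\}$ and the blue region is $\{T_B\le T_R\}$. The infimum of those $\lambda$ for which the origin has positive probability of lying in an unbounded red component is denoted by $\lambda_c(\rho,\beta)$ in the confetti model and by $\lambda_v(\varsigma,\tau)$ in the Voronoi model.

When all speeds or sizes equal one constant, the critical parameter is $1/2$. This is due to Bollob\'as and Riordan (2006) for the Voronoi model, to Hirsch (2015) for square leaves and to M\"uller (2017) for circular ones. Ahlberg, Tassion and Teixeira (2018a) treated random speeds and sizes, admitting unbounded leaves under a tail assumption. Ghosh and Roy (2022, Theorems 1.1 and 6.1) used the randomized algorithm method of Duminil-Copin, Raoufi and Tassion (2019) to show that the critical parameters of the two colours add up to $1$ for bounded sizes and speeds; see also Last, Peccati and Yogeshwaran (2021). We begin by removing all superfluous hypotheses from this identity.

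\begin{theorem}\label{th:dual}
If $\rho,\beta,\varsigma,\tau$ have finite second moments, then
\[
\lambda_c(\rho,\beta)+\lambda_c(\beta,\rho)=1,\qquad \lambda_v(\varsigma,\tau)+\lambda_v(\tau,\varsigma)=1,
\]
and these four numbers lie in $(0,1)$.
\end{theorem}

The hypothesis cannot be weakened. If a second moment is infinite and $0<\lambda<1$, then infinitely many germs reach the origin before any positive time, and there is no first one.

We turn to the value of the critical parameter. The covered area fraction of red is the probability that the origin is red. In the Voronoi model it equals
\[
\frac{\lambda\E[\varsigma^2]}{\lambda\E[\varsigma^2]+(1-\lambda)\E[\tau^2]},
\]
and in the confetti model the same formula holds with $\rho,\beta$ (Ghosh and Roy (2022)). We write $\mathrm{cCAF}_{\rm red}$ for its value at criticality. For constant speeds, the conjecture of Kira, Neves and Schonmann (1998) is
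\begin{equation}\label{KNS}
\lambda_v(\varsigma,\tau)=\frac{\tau^2}{\varsigma^2+\tau^2},\quad\text{that is,}\quad \mathrm{cCAF}_{\rm red}(\varsigma,\tau)=\frac12 .
\end{equation}
They proved that this formula is correct up to a constant factor when $\tau/\varsigma$ is small. Ghosh and Roy (2022, Theorems 1.2 and 6.2) showed that \eqref{KNS} and its confetti analogue are each equivalent to the following condition for the model concerned.

\medskip\noindent{\bf Transitivity condition:} \emph{Give each of red, blue and green an intensity and a constant speed (or size). If red is supercritical against blue, and blue is supercritical against green, then red is supercritical against green.}\medskip

Our main result is that \eqref{KNS} is false. To give the size of the error, consider the critical Boolean model of unit discs. Let $\pi_4(r,n)$ be the probability that the annulus of radii $r$ and $n$ is crossed by four paths, alternately occupied and vacant, and let $\pi_4(n)=\pi_4(1,n)$. For small $\eps>0$ put
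\[
n(\eps):=\min\{n\in\Z,\ n\ge2:\ \eps\log(1/\eps)\,n^3\pi_4(n)\ge1\},\qquad g(\eps):=\eps\log(1/\eps)\,n(\eps).
\]

\begin{theorem}\label{th:vor}
There are $c,C,\eps_0>0$ such that, for constant speeds with $\eps=\tau/\varsigma<\eps_0$,
\[
c\,g(\eps)\le \frac12-\mathrm{cCAF}_{\rm red}(\varsigma,\tau)\le C\,g(\eps)
\qquad\text{and}\qquad c\sqrt{\eps\log(1/\eps)}\le g(\eps)\le\eps^{c}.
\]
In particular $\lambda_v(\varsigma,\tau)<\tau^2/(\varsigma^2+\tau^2)$, although the ratio of the two sides tends to $1$ as $\eps\to0$. The transitivity condition fails for the speeds $1,\eps,\eps^2$.
\end{theorem}

If $\pi_4(n)=n^{-5/4+o(1)}$, as is expected, then $g(\eps)=\eps^{3/7+o(1)}$. We do not assume this. The exponent is that of gradient percolation (see Nolin (2008)), which suggested our approach. Seen from a fast germ, the slow germs form a Boolean model whose radius increases with the distance. Two fast germs which are slightly too far apart face each other across a gap that is much longer than it is wide. Red has to cross this gap at one place only, whereas blue has to run along all of it.

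For the confetti model we have two counterexamples, which rest on different mechanisms. Let $X_N$ be the cross $([-1,1]\times[-\frac1N,\frac1N])\cup([-\frac1N,\frac1N]\times[-1,1])$.

\begin{theorem}\label{th:conf}
\begin{itemize}
\item[(i)] For square leaves, there are intensities, constant blue and green sides, and a red side taking two values, such that red is supercritical against blue, blue against green, and green against red.
\item[(ii)] Let the blue leaves be translates of $X_N$ and the red leaves translates of $NX_N$. Then $\mathrm{cCAF}_{\rm red}\to1$ as $N\to\infty$. For every large $N$, the transitivity condition, with constant sizes, fails for leaves of the shape $X_N$.
\end{itemize}
\end{theorem}

We have not decided the transitivity condition for squares with three constant sides, nor whether \eqref{KNS} fails for every ratio $\tau/\varsigma\ne1$.

Section~\ref{Sec:aux} collects the tools, and the three theorems are proved in the three sections after it. The letters $c$ and $C$ denote positive constants which may change from line to line.

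\section{Auxiliary results}\label{Sec:aux}

All our random sets have laws invariant under translations and the symmetries of the square. In a bounded window they are delimited by finitely many segments and circular arcs, almost surely in general position. Hence, almost surely, such a set, its interior and its closure cross a given rectangle together or not at all, and the set crosses horizontally if and only if its complement does not cross vertically. We therefore disregard boundaries in crossing events. Let
\[
h_W(n):=\P(W\text{ contains a left--right crossing of }[0,3n]\times[0,n]).
\]

\begin{defn}
A random set $W$ has \textbf{range} $r$ if its restrictions to sets at mutual distance at least $r$ are independent. It \textbf{prevails} if, almost surely, its interior has an unbounded component and contains circuits around every bounded set. Red prevails if $\{T_R<T_B\}$ does, and similarly for blue.
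\end{defn}

If a colour prevails, then it percolates and the other colour does not.

The eight squares around a square $S$ of side $\ell$ form a ring, which is the union of four $3\ell\times\ell$ rectangles. If $W$ crosses all four lengthwise, we say that $W$ \emph{frames} $S$. We then fix four such crossings and call their union the \emph{frame} of $S$. It is connected, it contains a circuit around $S$, and it lies within distance $3\ell$ of each point of $S$. Frames of squares sharing a side intersect. Consequently:
\begin{equation}\label{follow}
\parbox{.86\textwidth}{If $W$ frames all the closed squares of the grid $\ell\Z^2$ met by a path $\Gamma$, then these frames form a connected subset of $W$ within distance $3\ell$ of $\Gamma$.}
\end{equation}

The next finite-size criterion is standard; compare Lemma 3.3 of Meester and Roy (1996) and Proposition 2.1 of Ghosh and Roy (2022). Its proof is recalled in the appendix.

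\begin{prop}\label{fs}
There are absolute constants $\kappa_0,c,C>0$ such that, if $W$ has range $n$ and $h_W(n)\ge1-\kappa_0$, then $1-h_W(N)\le Ce^{-cN/n}$ for all $N\ge n$, and $W$ prevails.
\end{prop}

We use the FKG inequality, the Mecke formula and Russo's formula for Poisson processes as in Last and Penrose (2018). In particular, events which increase with the red germs and decrease with the blue germs are positively correlated.

\begin{theorem}[K\"ohler-Schindler and Tassion (2023)]\label{rsw}
There is an increasing homeomorphism $\psi$ of $[0,1]$ such that, if $W$ is positively associated and crosses $[0,3n]\times[0,n]$ vertically with probability $p$, then $h_W(n)\ge\psi(p)$.
\end{theorem}

Their Theorem 1 is stated for invariant, positively associated bond percolation on $\Z^2$, with $\psi$ independent of the measure and the scale. To get the form above, declare an edge of $2^{-k}n\Z^2$ open when it lies in the interior of $W$, and let $k\to\infty$.

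For a function $f$ of a point configuration, write $D_uf(\omega)=f(\omega\cup\{u\})-f(\omega)$.

\begin{lemma}[OSSS inequality]\label{osss}
Let $\omega$ be a Poisson process with a finite non-atomic intensity $\mu$, on a space divided into finitely many blocks. Suppose $f(\omega)\in\{0,1\}$ is determined by a randomized algorithm which reveals $\omega$ block by block, and reveals each block with probability at most $\delta$. Then
$\operatorname{Var}(f)\le2\delta\int\E|D_uf|\,\mu(du)$.
\end{lemma}

\begin{proof}
Cut the blocks into finitely many cells of mass at most $m$. The inequality of O'Donnell, Saks, Schramm and Servedio (2005) bounds $\operatorname{Var}(f)$ by $\delta\sum_A\mathrm{Inf}_A$, where $\mathrm{Inf}_A$ is the probability that resampling the cell $A$ changes $f$. Separating the case of two or more points in $A$, and using the Mecke formula for the case of one point,
\[
\mathrm{Inf}_A\le2\P\big(f(\omega)\ne f(\omega\setminus A)\big)\le2\mu(A)^2+2\int_A\E|D_uf|\,\mu(du).
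\]
Sum over $A$ and let $m\to0$.
\end{proof}

Call a random set $U$ \emph{sparse} if it has finite range and $h_{\R^2\setminus U}(n)\to1$ as $n\to\infty$. The complement of a sparse set prevails, by Proposition~\ref{fs}. The following lemma is the scale separation argument of Meester, Roy and Sarkar (1994), which Ghosh and Roy (2022) also use.

\begin{lemma}\label{dust}
If $U$ and $U'$ are independent and sparse, then $U\cup sU'$ is sparse for all small $s>0$.
\end{lemma}

\begin{proof}
Fix $n$, larger than both ranges, such that $U$ crosses $Q=[0,3n]\times[0,n]$ vertically with probability less than $\kappa_0/2$. By compactness, the same holds for the closed $d$-neighbourhood of $U$, for some $d\in(0,n/2)$. A vertical crossing in $U\cup sU'$ which leaves this neighbourhood contains a path in $sU'$ of diameter at least $d$. This is impossible if the complement of $sU'$ frames every square of the grid $(d/10)\Z^2$ that meets $Q$, an event whose probability tends to $1$ as $s\to0$. Now apply Proposition~\ref{fs} to the complement of $U\cup sU'$.
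\end{proof}

\section{Proof of Theorem~\ref{th:dual}}

We treat the two models together. The red and blue germs are independent Poisson processes, whose intensity measures we write as $\lambda\mu_R$ and $(1-\lambda)\mu_B$. For a time $t_0<\infty$, let
\[
W_R=\{T_R<\min(T_B,t_0)\},\qquad W_B=\{T_B<\min(T_R,t_0)\}.
\]
We write $W_R(\lambda)$ and $W_B(\lambda)$ when the parameter matters. The first lemma shows that stopping at a fixed time costs only a small change of parameter.

\begin{lemma}\label{couple}
For every $\eta\in(0,1)$ there is a $t_0$ such that, for each $\lambda\in[0,1-\eta]$, the models with parameters $\lambda$ and $\lambda+\eta$ can be coupled so that $W_B(\lambda)$ and $W_R(\lambda+\eta)$ cover the plane, up to their boundaries.
\end{lemma}

\begin{lemma}\label{heavy}
For every $t_0$ there is an $n_0$ such that, for any $\lambda$, if $h_{W_R}(n)\ge1-\frac1{200}$ for some $n\ge n_0$, then $W_R$ prevails. The same holds for $W_B$.
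\end{lemma}

We need some notation. The \emph{grain} of a germ $u$ is the set $\{t_u\le t_0\}$; germs with an empty grain are ignored. The restrictions of $W_R$ and $W_B$ to a set depend only on the germs whose grains meet that set. Let $\nu$ be the intensity, per unit area, of the diameters of grains under $\mu_R+\mu_B$. Our hypothesis says that $\int y^2\nu(dy)<\infty$. For $A\subseteq[r,\infty)$, the expected number of grains with diameter in $A$ which meet a given square of side $Mr$ is at most
\begin{equation}\label{big}
\int_A(Mr+2y)^2\,\nu(dy)\le(M+2)^2\int_Ay^2\,\nu(dy).
\end{equation}
Let $W_R^{r}$ and $W_B^{r}$ be the sets obtained by using only the grains of diameter less than $r$. They are disjoint and have range $r$.

\begin{proof}[Proof of Theorem~\ref{th:dual} using Lemmas~\ref{couple} and~\ref{heavy}]
We claim that, whenever $\lambda_1<\lambda_2$,
\begin{equation}\label{dich}
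\text{blue prevails at $\lambda_1$, or red prevails at $\lambda_2$.}
\end{equation}
Suppose not. Put $\eta=(\lambda_2-\lambda_1)/3$ and $I=[\lambda_1+\eta,\lambda_2-\eta]$, and take $t_0$ from Lemma~\ref{couple}. By Lemma~\ref{heavy}, $h_{W_B(\lambda_1)}(n)<1-\frac1{200}$ for all $n\ge n_0$. By Lemma~\ref{couple}, $W_R(\lambda_1+\eta)$ then crosses $[0,3n]\times[0,n]$ vertically with probability at least $\frac1{200}$. The same argument applies with the colours exchanged. Theorem~\ref{rsw} and monotonicity give, with $p=\psi(\frac1{200})$,
\begin{equation}\label{box}
h_{W_R(\lambda)}(n)\ge p\quad\text{and}\quad h_{W_B(\lambda)}(n)\ge p\qquad(\lambda\in I,\ n\ge n_0).
\end{equation}

Fix a large integer $M$, and let $f$ be the indicator that $W_R^r$ crosses $Q=[0,M^2r]^2$ horizontally. By \eqref{big}, \eqref{box} and the FKG inequality, we can choose $r$ so large that, for all $\lambda\in I$,
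\begin{itemize}
\item[(a)] $p/2\le\E_\lambda f\le1-p/2$;
\item[(b)] $W_B^r$ frames any given square of side between $r$ and $Mr$ with probability at least $p^4/2$.
\end{itemize}
Group the germs into blocks according to the tile of the grid $r\Z^2$ in which they are located. To \emph{examine} a tile is to reveal its block and the eight neighbouring blocks; this determines $W_R^r$ on the tile. Choose one of the vertical grid lines in $Q$ uniformly at random, and examine the tiles of $Q$ which touch it. Continue to examine any tile of $Q$ that is joined to the line by the part of $W_R^r\cap Q$ found so far. This determines $f$.

A given tile is within distance $2Mr$ of the line with probability at most $C/M$. If it is farther away and its block is revealed, then $W_R^r$ runs from distance $3r$ to distance $Mr$ from it. Between these distances we can place $c\log M$ concentric rings at mutual distance at least $r$. By (b), they independently contain circuits of $W_B^r$ with probability at least $p^4/2$ each. So each block is revealed with probability at most
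\[
\delta_M=C/M+(1-p^4/2)^{c\log M}.
\]
Since $D_uf\ge0$ for red $u$ and $D_uf\le0$ for blue $u$, Russo's formula and Lemma~\ref{osss} yield
\[
\frac{d}{d\lambda}\E_\lambda f=\int\E_\lambda|D_uf|\,(\mu_R+\mu_B)(du)\ge\frac{\operatorname{Var}(f)}{2\delta_M}\ge\frac{p}{8\delta_M}\qquad(\lambda\in I).
\]
Integrating over $I$ gives $8\delta_M\ge p\eta$, which is false for large $M$. This proves \eqref{dich}.

Let $\lambda^*$ be the infimum of the parameters at which red prevails. Red prevails above $\lambda^*$ by monotonicity, and blue prevails below $\lambda^*$ by \eqref{dich}. Hence the two critical parameters are $\lambda^*$ and $1-\lambda^*$.

Finally take $\lambda=1$. As in the proof of Lemma~\ref{couple} below, for a suitable grid and large $t_0$, the set $W_R$ contains an independent site percolation of tiles with density close to $1$. Thus $h_{W_R}(n)>1-\frac1{200}$ for some $n\ge n_0$. By continuity this persists for some $\lambda<1$, so $\lambda^*<1$ by Lemma~\ref{heavy}. In the same way $\lambda^*>0$.
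\end{proof}

\begin{proof}[Proof of Lemma~\ref{couple}]
Let $\omega$, $\xi$ and $\zeta$ be Poisson processes with intensities $\lambda\mu_R+(1-\lambda-\eta)\mu_B$, $\eta\mu_R$ and $\eta\mu_B$. Tile the plane with squares of side $s$. A germ $u$ \emph{fills} a tile if it is located there and $t_u<t_0$ on the whole tile. We can arrange that each of $\xi$ and $\zeta$ fills a given tile with probability at least $1/2$, or indeed as close to $1$ as we wish. For this, take $s$ small in the confetti model and large in the Voronoi model, and then take $t_0$ large.

Two events of probability at least $1/2$ can be coupled so that one of them always occurs. So we couple $\xi$ and $\zeta$, independently in different tiles and independently of $\omega$, in such a way that every tile is filled by at least one of them. Then $\omega\cup\zeta$ is the model with parameter $\lambda$, and $\omega\cup\xi$ is the model with parameter $\lambda+\eta$. The first germ of $\omega\cup\xi\cup\zeta$ to reach a point $z$ does so before time $t_0$. Ties apart, $z\in W_R(\lambda+\eta)$ if this germ is red, and $z\in W_B(\lambda)$ if it is blue.
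\end{proof}

\begin{proof}[Proof of Lemma~\ref{heavy}]
We bring in the large grains one scale at a time, in the spirit of the work of Ahlberg, Tassion and Teixeira (2018b) and Penrose (2018) on the vacant set of the Boolean model. Let $r_k=3^kn$, $W_k=W_R^{r_k}$ and $q_k=1-h_{W_k}(r_k)$.

A $9r_k\times r_k$ strip can be crossed by joining lengthwise crossings of four $3r_k\times r_k$ rectangles with transverse crossings of three squares. A $9r_k\times3r_k$ rectangle contains two such strips at distance $r_k$. Hence, by \eqref{big},
\[
q_{k+1}\le49q_k^2+e_k,\qquad e_k=121\int_{[r_k,r_{k+1})}y^2\,\nu(dy).
\]
If $n_0$ is large, then $\sum_ke_k\le\frac1{200}$ and, again by \eqref{big}, $q_0\le\frac1{100}$. By induction, $q_k\le\frac1{100}$ and $q_{k+1}\le q_k/2+e_k$. Thus $\sum_kq_k<\infty$.

If a grain of diameter $y\ge r_k$ meets $[-3r_k,3r_k]^2$, then its germ is located within distance $6y$ of the origin. Almost surely, only finitely many germs are located within six times their diameter of the origin. So $W_R=W_k$ on $[-3r_k,3r_k]^2$ for all large $k$. By the Borel--Cantelli lemma, for all large $k$, $W_R$ frames $[0,r_k]^2$ and $[-r_k/2,r_k/2]^2$, and crosses $[0,3r_k]\times[0,r_k]$ and $[0,r_k]\times[0,3r_k]$ lengthwise. The frames give the required circuits, and the crossings join up to an unbounded connected set.
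\end{proof}

\section{Covered Area Fraction in Voronoi percolation}

Let $\lambda_*$ be the critical intensity of the Boolean model of unit discs, and put
\[
a(n):=\frac1{n^2\pi_4(n)}.
\]
The near-critical theory of Kesten (1987) identifies $a(n)$ as the width of the critical window at scale $n$. We quote it in the following form.

\begin{theorem}[Manolescu and Santoro (2022), Theorem 2.4]\label{MS}
Let $P_\lambda(m,n)$ be the probability that the unit discs at intensity $\lambda$ cross $[-m,m]\times[-n,n]$ horizontally. For each $\kappa>0$ there are $c,C>0$ such that, for all large $n$,
\begin{gather*}
P_{\lambda_*-Ca(n)}(n,2n)\le\kappa,\qquad P_{\lambda_*+Ca(n)}(2n,n)\ge1-\kappa,\\
|P_\lambda(n,n)-P_{\lambda_*}(n,n)|\le\kappa\quad\text{if }|\lambda-\lambda_*|<c\,a(n).
\end{gather*}
\end{theorem}

Their proof is presented as an outline of how Kesten's argument carries over. We also quote three facts about the critical model:
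\begin{itemize}
\item[(i)] $P_{\lambda_*}(n,n)$ is bounded away from $0$ and $1$ (Ahlberg, Tassion and Teixeira (2018a), Theorem 1.1);
\item[(ii)] $\pi_4(m,n)\ge c(m/n)^{2-c}$ (Manolescu and Santoro (2022), Section 2.4);
\item[(iii)] $\pi_4(n)\ge c\,\pi_4(m)\pi_4(m,n)$ (Bhattacharjee, Peccati and Yogeshwaran (2024), Theorem 1.3; their use of square annuli affects only the constant).
\end{itemize}
These results are used in this section only. From (ii), (iii) and the monotonicity of $\pi_4$,
\begin{equation}\label{reg}
c\,(n/m)^{c}\le\frac{a(m)}{a(n)}\le(n/m)^2\qquad(2\le m\le n).
\end{equation}
Moreover $a(n)\ge c/n$. Indeed, changing the intensity by $\theta/n$ near $\lambda_*$ changes the law of the Poisson process in $[-n-1,n+1]^2$ by $O(\theta)$ in total variation, while $P_\lambda(n,n)$ rises from $1/4$ to $3/4$ on an interval of length at most $Ca(n)$.

Let $\Pi$ be a Poisson process of intensity $\lambda_*$, and put
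\[
O_r=\{z:d(z,\Pi)<r\},\qquad V_r=\{z:d(z,\Pi)>r\}.
\]
Then $r^{-1}O_r$ is the Boolean model of intensity $\lambda_*r^2$. So Theorems~\ref{MS} and~\ref{rsw}, fact (i), \eqref{reg} and Proposition~\ref{fs} give constants $C_0>0$ and $c_0\in(0,1)$ such that, for all large $n$,
\begin{align}
1-h_W(N)&\le Ce^{-cN/n}&&\text{for $N\ge n$ and $W=O_{1+C_0a(n)}$ or $V_{1-C_0a(n)}$},\label{off}\\
h_W(n)&\ge c_0&&\text{for }W=V_{1+c_0a(n)}.\label{in}
\end{align}

From now on $\eps$ is small, $n=n(\eps)$, $g=g(\eps)$ and $L=\log(1/\eps)$. By definition $n$ is the first integer with $a(n)\le\eps Ln$. It exists by \eqref{reg}, and it tends to infinity as $\eps\to0$. Minimality and \eqref{reg} give
\begin{equation}\label{ag}
g/2\le a(n)\le g.
\end{equation}
Substituting $n=g/(\eps L)$ in $c/n\le a(n)\le Cn^{-c}$, we get a constant $\vartheta>0$ such that
\begin{equation}\label{gbounds}
c\sqrt{\eps L}\le g\le\eps^{5\vartheta}.
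\end{equation}
These are the bounds on $g$ in Theorem~\ref{th:vor}.

We use the following rescaled form of the model. Let $\Pi'$ be an independent copy of $\Pi$, and let $b>0$. The red germs are the points of $b\Pi$, with speed $1$. The blue germs are the points of $\eps\Pi'$, with speed $\eps$. This corresponds to $(1-\lambda)/\lambda=b^2/\eps^2$, so the covered area fraction of red is $1/(1+b^2)$. Note that $T_R$ is $1$-Lipschitz, and that $\{T_B<r\}$ and $\{T_B>r\}$ have the laws of $\eps O_r$ and $\eps V_r$.

Put $N=1/\eps$, so that $N/n=L/g\to\infty$, and put $\ell=K_1g$ for a constant $K_1$. Let $E$ be the event that both of the sets
\[
\{T_B<1+C_0g\}\quad\text{and}\quad\{T_B>1-C_0g\}
\]
frame every square of the grid $\ell\Z^2$ meeting $[-5N,5N]^2$. By \eqref{gbounds} there are $O(\eps^{-3})$ such squares. By \eqref{off} and \eqref{ag}, each fails with probability at most $Ce^{-c\ell/(\eps n)}=C\eps^{cK_1}$. We fix $K_1$ so large that $\P(E)\to1$ as $\eps\to0$.

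The advantage of the faster colour comes from the next lemma.

\begin{lemma}\label{neck}
There is a $c_1\in(0,1)$ such that the following holds for small $\eps$, with $\delta=c_1g$. Let $x,x'\in\R^2$ satisfy $1\le|x-x'|\le2(1+3\delta)$. With probability at least $1-\exp(-\eps^{-\vartheta})$, there is a path $\Gamma$, with endpoints $z$ and $z'$, such that
\begin{itemize}
\item[(a)] $\min(|w-x|,|w-x'|)<\min(T_B(w),2)$ for all $w\in\Gamma$;
\item[(b)] $|z-x|$ and $|z'-x'|$ are less than $1-C_0g-3\ell$, and $|z-z'|>3\ell$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:vor} using Lemma~\ref{neck}]
Take $t_0=2$ in the definition of $W_R$ and $W_B$, so that these sets have range $5$. By Proposition~\ref{fs}, a colour prevails for small $\eps$ if its set crosses $[0,3N]\times[0,N]$ horizontally with probability tending to $1$. Let $Q=[-N,4N]\times[N/3,2N/3]$.

\medskip\noindent\emph{Step I. Blue prevails for $b=1+C_1g$, where $C_1=2C_0+3K_1+1$.}
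By \eqref{off} and $N/n\to\infty$, with probability tending to $1$ the set $bV_{1-C_0g}$ contains a horizontal crossing of $Q$. Within distance $3\ell$ of this crossing,
\[
T_R>b(1-C_0g)-3\ell>1+C_0g.
\]
On $E$, apply \eqref{follow} to this crossing and the set $\{T_B<1+C_0g\}$. The resulting connected set lies in $W_B$ and crosses $[0,3N]\times[0,N]$.

\medskip\noindent\emph{Step II. Red prevails for $b=1+\delta$.}
By \eqref{reg} and \eqref{ag}, there is a constant $K_2$ with $C_0a(K_2n)\le\delta$. So by \eqref{off}, with probability tending to $1$ the set $bO_{1+\delta}$ crosses $Q$ horizontally. This gives red germs $x_0,\dots,x_k$ within distance $2$ of $Q$, with $x_0$ and $x_k$ within distance $2$ of its left and right sides, and with
\[
|x_i-x_{i+1}|<2(1+\delta)^2\le2(1+3\delta).
\]
The expected number of pairs of red germs in $[-5N,5N]^2$ at distance at most $3$ is $O(\eps^{-2})$, and $T_B$ is independent of the red germs. Hence, with probability tending to $1$, the path of Lemma~\ref{neck} exists for all those pairs to which the lemma applies. Assume this, and assume $E$.

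We use the frames provided by $\{T_B>1-C_0g\}$. If a grid square contains a point at which $T_R<1-C_0g-3\ell$, then its frame lies in $W_R$. Let $F_i$ be the frame of a grid square containing $x_i$. We join $F_i$ to $F_{i+1}$ in $W_R$.

If $|x_i-x_{i+1}|<1$, apply \eqref{follow} to the segment $[x_i,x_{i+1}]$, on which $T_R\le1/2$. Otherwise take $\Gamma,z,z'$ from Lemma~\ref{neck}. By (a), $\Gamma\subseteq W_R$. By (b), the frames along the segments $[x_i,z]$ and $[z',x_{i+1}]$ lie in $W_R$. Since $|z-z'|>3\ell$, the path $\Gamma$ meets the frames around both $z$ and $z'$.

Thus $F_0,\dots,F_k$ lie in one connected subset of $W_R$, which stays within distance $2$ of the germs $x_i$. This subset crosses $[0,3N]\times[0,N]$.

\medskip\noindent\emph{Step III. Conclusion.}
The critical value $b(\eps)$ of $b$ satisfies
\begin{equation}\label{bc}
1+c_1g(\eps)\le b(\eps)\le1+C_1g(\eps).
\end{equation}
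Since $\mathrm{cCAF}_{\rm red}=1/(1+b(\eps)^2)$ and $\lambda_v=\eps^2/(\eps^2+b(\eps)^2)$, only the last assertion remains.

Let $n'=n(\eps^2)$, so that $n'\ge n$. By \eqref{ag}, $a(n')/n'\le2\eps^2L\le4\eps\,a(n)/n$. The upper bound in \eqref{reg} gives $(n'/n)^3\ge1/(4\eps)$, and the lower bound then gives $a(n')/a(n)\to0$. Hence $g(\eps^2)=o(g(\eps))$, and \eqref{bc} shows that $1<b(\eps^2)<b(\eps)$ for small $\eps$.

Choose $b$ strictly between $b(\eps^2)$ and $b(\eps)$. Give red, blue and green the speeds $1,\eps,\eps^2$ and the intensities $1,b^2/\eps^2,b^4/\eps^4$. As $b<b(\eps)$, red is supercritical against blue, and blue against green. As $b^2>b(\eps^2)$, red is subcritical against green.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{neck}]
Let $A=5+C_0+3K_1$. Fix $K\ge1$ so large that $2A\log(1/c_0)/K<\vartheta$, and put $m=Kn$ and $c_1=c_0/(10K^2)$. By \eqref{reg} and \eqref{ag},
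\begin{equation}\label{five}
c_0a(m)\ge\frac{c_0g}{2K^2}=5\delta.
\end{equation}
The law of $T_B$ is invariant under all isometries. So we may take $x=(-p,0)$ and $x'=(p,0)$, with $1/2\le p\le1+3\delta$. Consider the rectangles
\[
S_j=[-Ag,Ag]\times[2j\eps m,(2j+1)\eps m],\qquad0\le j<J:=\Big\lfloor\frac{\sqrt\delta}{2\eps m}\Big\rfloor.
\]

We first check that any left--right crossing $\Gamma$ of some $S_j$ in $\{T_B>1+5\delta\}$ has the required properties. For $w\in S_j$,
\[
\min(|w-x|,|w-x'|)\le\sqrt{p^2+\delta}\le p+\delta\le1+4\delta,
\]
which gives (a). The left endpoint $z$ of $\Gamma$ satisfies
\[
|z-x|\le\sqrt{(1+3\delta-Ag)^2+\delta}\le1+4\delta-Ag<1-C_0g-3\ell.
\]
The same bound holds for $|z'-x'|$, and $|z-z'|\ge2Ag>3\ell$. This gives (b).

Each $S_j$ has height $\eps m$ and aspect ratio $2AL/K$. It can be crossed by joining crossings of $\lceil AL/K\rceil$ rectangles of size $3\eps m\times\eps m$ and of fewer squares. By \eqref{in}, \eqref{five} and the FKG inequality, $\{T_B>1+5\delta\}$ crosses it with probability at least
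\[
c_0^{2\lceil AL/K\rceil}\ge c_0^2\,\eps^{2A\log(1/c_0)/K}\ge\eps^{\vartheta}.
\]
These events are independent, because the set has range $4\eps$ and the rectangles are $\eps m$ apart. Finally $\eps m\le Kg$, so \eqref{gbounds} gives $J\ge c\,g^{-1/2}\ge\eps^{-2\vartheta}$ for small $\eps$. The probability that no $S_j$ is crossed is therefore at most $(1-\eps^\vartheta)^J\le\exp(-\eps^{-\vartheta})$.
\end{proof}

\section{Proof of Theorem~\ref{th:conf}}

Let $\lambda_\square$ be the critical intensity of the Boolean model of unit squares. Below it the occupied set is sparse, and above it the vacant set is sparse. See Meester and Roy (1996, Chapters 3 and 4) for discs, and Penrose (2003, Chapter 10) for balls of a general norm. We say that squares of side $s$ \emph{fall at rate} $\alpha$ if their space--time intensity is $\alpha\lambda_\square/s^2$. They then form a critical Boolean model at time $1/\alpha$.

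\begin{lemma}\label{hide}
Let blue squares of side $1$ fall at rate $1$, and red squares of side $2$ at rate $1/2$. Call a blue square hidden if it falls after time $1/2$ and is contained in a red square that fell before time $1/2$. There is a $t_1\in(1,2)$ such that the union $U$ of the blue squares that fall by time $t_1$ and are not hidden is sparse.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:conf}(i) using Lemma~\ref{hide}]
Choose $1/t_1<\alpha<\alpha'<1$. To the red squares of the lemma add red squares of side $s$, falling at rate $\alpha$. Let green squares of side $\gamma$ fall at rate $\alpha'$, and define $T_G$ in the same way as $T_R$ and $T_B$. Choose times with
\[
1<t_3<1/\alpha'<t_2<1/\alpha<t_1<2.
\]

In the red/blue model, the blue region is contained in the union of $U$ and the set left vacant by the small red squares at time $t_1$. As $\alpha t_1>1$, this union is sparse for small $s$, by Lemma~\ref{dust}. As $t_2/2<1$ and $\alpha t_2<1$, the same lemma shows that $\{T_R\le t_2\}$ is sparse for small $s$. Fix such an $s$.

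In the red/green model, the red region is contained in $\{T_R\le t_2\}\cup\{T_G>t_2\}$. In the blue/green model, the green region is contained in $\{T_B>t_3\}\cup\{T_G\le t_3\}$. Since $\alpha't_2>1$, $t_3>1$ and $\alpha't_3<1$, both unions are sparse for small $\gamma$, again by Lemma~\ref{dust}.

So red prevails against blue, blue against green, and green against red. The three sparse sets are built from leaves falling before a fixed time, so their crossing probabilities at a fixed scale are continuous in the intensities. By Proposition~\ref{fs}, each winner still prevails after a small change of the intensities. Hence each is strictly supercritical.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hide}]
We compare two partial derivatives, following Aizenman and Grimmett (1991). Take three independent planar Poisson processes of squares: early blue ones of intensity $\lambda_\square/2$, late blue ones of intensity $p$, and red ones of intensity $q$. Delete the late blue squares which are contained in a red square. Let $F(p,q)$ be the probability that the remaining blue squares cross $[0,3n]\times[0,n]$ vertically.

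On this event, call a late blue square \emph{pivotal} if removing it destroys the crossing. Let $Z$ be the number of pivotal squares, with $Z=0$ off the event. Russo's formula gives $p\,\partial_pF=\E Z$.

If two axis-parallel squares meet each other and both meet the rectangle, then they meet inside the rectangle. So in a shortest chain of squares realising the crossing, only consecutive squares intersect. Every pivotal square belongs to this chain. Hence the union of the pivotal squares has area at least $Z/2$. A new red square centred anywhere in this union contains a pivotal square, and so destroys the crossing. By Russo's formula,
\[
-\partial_qF\ge\tfrac12\E Z=\tfrac p2\,\partial_pF.
\]
Thus $q\mapsto F(p_0e^{q/2},q)$ is non-increasing for each $p_0$, and so $F(p,q)\le F(pe^{-q/2},0)$.

The set $U$ corresponds to $p=(t_1-\frac12)\lambda_\square$ and $q=\lambda_\square/16$. Its crossing probability is therefore at most that of the Boolean model of intensity
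\[
\lambda_\square\Big(\tfrac12+\big(t_1-\tfrac12\big)e^{-\lambda_\square/32}\Big).
\]
This is less than $\lambda_\square$ if $t_1>1$ is close enough to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conf}(ii)]
Fix $M>0$. Let the blue leaves $X_N$ have intensity $1$, and the red leaves $NX_N$ intensity $M/N^2$. The first leaf to cover the origin is red with probability $M/(M+1)$. For the first assertion it suffices to show that blue prevails for all large $N$.

Let $W$ be the union of the blue leaves which meet no earlier red leaf. It is blue, and it has range $3N$ for large $N$. By Proposition~\ref{fs}, it is enough to prove that $h_W(3N)\to1$.

The red leaves centred in $[-20N,20N]^2$ fall at the times $s_1<s_2<\cdots$ of a Poisson process of rate $1600M$. The random variable
\[
Y=\prod_{i\ge1}(1-e^{-s_i/4})^{10}
\]
is almost surely positive, and its law does not depend on $N$. Call such a leaf \emph{early} if it falls before $t_0=(\log N)^2$. Call a height $y\in10\Z\cap[10,3N-10]$ \emph{free} if it differs by at least $10$ from the second coordinate of the centre of every early leaf. With probability tending to $1$, there are at least $N/4$ free heights.

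Condition on the red leaves, and let $y$ be free. Consider the cells
\[
C_j=[j/2,(j+1)/2]\times[y,y+1/2],\qquad0\le j<18N.
\]
Let $\sigma_j$ be the minimum of $t_0$ and the falling times of the red leaves which come within $\ell^\infty$-distance $1$ of $C_j$. An early leaf can do so only with its vertical bar, which has width $2$, and hence for at most $10$ values of $j$.

Suppose each $C_j$ contains the centre of a blue leaf falling before $\sigma_j$. These leaves lie in $W$, and the horizontal bar of each meets the vertical bar of the next. So $W$ crosses $[0,9N]\times[0,3N]$. The conditional probability of this event is
\[
\prod_j(1-e^{-\sigma_j/4})\ge(1-e^{-t_0/4})^{18N+1}\,Y\ge Y/2
\]
for large $N$. The events for different free heights are conditionally independent. Hence
\[
1-h_W(3N)\le\E\big[(1-Y/2)^{N/4}\big]+o(1)\to0.
\]

For the second assertion we iterate the ratio of sizes, as in the proof of Theorem 1.2 of Ghosh and Roy (2022). Fix $N$ so large that blue prevails for $M=3$. Then blue is strictly supercritical for $M=2$. Let colour $k$ have leaves $N^kX_N$ and intensity $2^k/N^{2k}$. By scaling, colour $k$ is supercritical against colour $k+1$. Transitivity would make colour $0$ supercritical against every colour $k\ge1$.

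By Proposition~\ref{fs}, the Boolean model with grain $X_N$ has a sparse occupied set at some small intensity $t$, and a sparse vacant set at some large intensity $t'$. Suppose $2^kt\ge t'$. In the model with colours $0$ and $k$, a point of colour $0$ is either covered by colour $0$ by time $t$, or not covered by colour $k$ by time $2^{-k}t'$. After scaling by $N^{-k}$, Lemma~\ref{dust} shows that the union of these two sets is sparse for large $k$. So colour $0$ does not percolate against colour $k$, and transitivity fails.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{fs}]
Call a square of the grid $n\Z^2$ \emph{bad} if $W$ does not frame it. This has probability at most $4\kappa_0$. The squares fall into $16$ classes, according to their indices modulo $4$, and within a class these events are independent. Consider self-avoiding chains of $k$ squares, starting from a given square, in which consecutive squares share a side or a corner. The probability that some such chain is entirely bad is at most $8^k(4\kappa_0)^{k/16}$. This is at most $e^{-k}$ if $\kappa_0$ is small.

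We may assume $N\ge10n$. Take the grid squares which meet $[-3n,3N+3n]\times[2n,N-2n]$. If no bad chain crosses this array vertically, then a chain of framed squares, consecutive ones sharing a side, crosses it horizontally. Their frames contain a horizontal crossing of $[0,3N]\times[0,N]$. Hence $1-h_W(N)\le C(N/n)e^{-N/n}$, which gives the stated bound. That $W$ prevails follows from the Borel--Cantelli lemma, as at the end of the proof of Lemma~\ref{heavy}.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin2em\itemindent-2em\itemsep0pt}
\item Ahlberg, D., Tassion, V. and Teixeira, A. (2018a). Sharpness of the phase transition for continuum percolation in $\R^2$. \emph{Probab. Theory Related Fields} 172, 525--581.
\item Ahlberg, D., Tassion, V. and Teixeira, A. (2018b). Existence of an unbounded vacant set for subcritical continuum percolation. \emph{Electron. Commun. Probab.} 23.
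\item Aizenman, M. and Grimmett, G. (1991). Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63, 817--835.
\item Benjamini, I. and Schramm, O. (1998). Exceptional planes of percolation. \emph{Probab. Theory Related Fields} 111, 551--564.
\item Bhattacharjee, C., Peccati, G. and Yogeshwaran, D. (2024). Spectra of Poisson functionals and applications in continuum percolation. arXiv:2407.13502.
\item Bollob\'as, B. and Riordan, O. (2006). The critical probability for random Voronoi percolation in the plane is $1/2$. \emph{Probab. Theory Related Fields} 136, 417--468.
\item Duminil-Copin, H., Raoufi, A. and Tassion, V. (2019). Exponential decay of connection probabilities for subcritical Voronoi percolation in $\R^d$. \emph{Probab. Theory Related Fields} 173, 479--490.
\item Ghosh, P. P. and Roy, R. (2022). Criticality and covered area fraction in confetti and Voronoi percolation. \emph{J. Stat. Phys.} 186. arXiv:1803.03307.
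\item Hirsch, C. (2015). A Harris--Kesten theorem for confetti percolation. \emph{Random Structures Algorithms} 47. arXiv:1204.5837.
\item Kesten, H. (1987). Scaling relations for 2D-percolation. \emph{Comm. Math. Phys.} 109, 109--156.
\item Kira, E., Neves, E. J. and Schonmann, R. H. (1998). Percolation in a Voronoi competition-growth model. \emph{J. Stat. Phys.} 92.
\item K\"ohler-Schindler, L. and Tassion, V. (2023). Crossing probabilities for planar percolation. \emph{Duke Math. J.} 172. arXiv:2011.04618.
\item Last, G., Peccati, G. and Yogeshwaran, D. (2021). Phase transitions and noise sensitivity on the Poisson space via stopping sets and decision trees. arXiv:2101.07180.
\item Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process.} Cambridge University Press.
\item Manolescu, I. and Santoro, L. V. (2022). Widths of crossings in Poisson Boolean percolation. arXiv:2211.11661.
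\item Meester, R. and Roy, R. (1996). \emph{Continuum Percolation.} Cambridge University Press.
\item Meester, R., Roy, R. and Sarkar, A. (1994). Nonuniversality and continuity of the critical covered volume fraction in continuum percolation. \emph{J. Stat. Phys.} 75, 123--134.
\item M\"uller, T. (2017). The critical probability for confetti percolation equals $1/2$. \emph{Random Structures Algorithms} 50. arXiv:1504.07879.
\item Nolin, P. (2008). Critical exponents of planar gradient percolation. \emph{Ann. Probab.} 36, 1748--1776.
\item O'Donnell, R., Saks, M., Schramm, O. and Servedio, R. (2005). Every decision tree has an influential variable. \emph{Proc. 46th FOCS}, 31--39.
\item Penrose, M. (2003). \emph{Random Geometric Graphs.} Oxford University Press.
\item Penrose, M. (2018). Non-triviality of the vacancy phase transition for the Boolean model. \emph{Electron. Commun. Probab.} 23.
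\end{list}

\end{document}
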